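\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\xr}{X_{reg}}
\newcommand{\xs}{X_{sing}}
\newcommand{\ep}{\varepsilon}

\title[$L^\infty$ cohomology without regular vectors]{The de Rham theorem for $L^\infty$ cohomology, without regular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Valette proved that the bounded forms on the regular part of a compact subanalytic pseudomanifold compute its intersection cohomology in the maximal perversity. We give a simpler proof, which requires no bi-Lipschitz straightening of the set. The Lipschitz retraction behind the Poincar\'e Lemma is obtained by correcting a discontinuous map provided by curve selection.
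\end{abstract}

\maketitle

\section{Introduction}

Differential forms on the regular part of a singular space detect the singularities once a growth condition is imposed on them. J. Cheeger \cite{c} identified the $L^2$ cohomology of spaces with metrically conical singularities with the middle intersection cohomology of M. Goresky and R. MacPherson \cite{gm}. Related theorems were then obtained for complex surfaces \cite{hp}, for simplicial complexes \cite{bgm} and for horns \cite{y}. In each of these cases an explicit model of the metric is available.

G. Valette \cite{v2} proved a theorem of this kind with no assumption on the metric type: if $X$ is a compact subanalytic pseudomanifold, integration identifies the $L^\infty$ cohomology of $\xr$ with the intersection cohomology of $X$ in the maximal perversity. The difficulty is to contract a neighborhood of a singular point in a Lipschitz way without leaving $\xr$.

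To our knowledge, all the existing constructions of such a contraction rest on the \emph{regular vector theorem} of \cite{v1}. It says that a set with empty interior can be sent, by a bi-Lipschitz homeomorphism of the ambient space, into finitely many Lipschitz graphs over one and the same hyperplane. Its proof is a delicate induction on regular systems of hypersurfaces, for which \cite{v4} is a recent account. One needs moreover a version with parameters, and a comparison of subanalytic functions with products of powers of distances. This method also underlies the later developments \cite{sv,v3,dh,v5,v6}.

We prove Valette's theorem, including the statement on integration, without any of these results. They are replaced by a selection principle (Theorem \ref{thm_selection}). Roughly, it says that a map which is close to a Lipschitz map, and which does not increase sufficiently many bounded functions, can be made Lipschitz without increasing prescribed ones. The given map need not be continuous, so curve selection is enough to produce it. The principle itself is proved by improving the map near one Lipschitz graph at a time, each in its own coordinates. A common direction of projection is therefore never needed.

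The rest of the argument is shortened as well. No derivative has to be followed through the induction, and we use neither normalizations nor sheaves. No theorem on the Lipschitz geometry of subanalytic sets is quoted. The main external tool is the preparation theorem, which the earlier proofs also use.

Several ingredients are borrowed. Carrying through an induction some bounded functions which must not increase is an idea of \cite{v2}, as is the affine lift in Lemma \ref{lem_lift}. Lemma \ref{lem_bands} is K. Kurdyka's argument for $L$-regular cells \cite{k,kp} (see also \cite{v4}), with some functions added. Lemma \ref{lem_intervals} is a variant of the classical McShane--Whitney formula, and is the simplest case of the theory of Lipschitz selections (see \cite{pr} for the definable setting). Lemma \ref{lem_smooth} is de Rham's regularization \cite{dr}. What is new is Theorem \ref{thm_selection}, together with the way the retraction is deduced from it.

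\section{Definitions and the main result}

Throughout, ``subanalytic'' means globally subanalytic. The facts that we quote are stated in the Appendix as (A1)--(A5).

\subsection{$L^\infty$-cohomology groups.}

\begin{dfn}
Let $N$ be a $C^\infty$ submanifold of $\R^n$, with the induced metric. We write $\Omega^j_\infty(N)$ for the space of $C^\infty$ $j$-forms $\omega$ on $N$ such that $|\omega|$ and $|d\omega|$ are bounded. The cohomology $H^\bullet_\infty(N)$ of this complex is the {\bf $L^\infty$ cohomology} of $N$.
\end{dfn}

\subsection{Intersection homology and the main theorem.}
We use the definitions of \cite{v2}. For a subanalytic set $X\subset\R^n$, let $\xr$ be the set of points near which $X$ is a $C^\infty$ manifold, and let $\xs:=X\setminus\xr$. A locally closed subanalytic set $X$ is an {\bf $l$-dimensional pseudomanifold} if $\xr$ is a manifold of dimension $l$ and $\dim\xs\le l-2$. We agree that $\dim\emptyset=-\infty$.

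Let $C_\bullet(X)$ be the real chain complex generated by the continuous subanalytic singular simplices. The support $|\xi|$ of a chain $\xi$ is the union of the images of the simplices occurring in it.

\begin{dfn}
A subanalytic set $A\subset X$ is {\bf $j$-allowable} if $\dim (A\cap\xs)\le j-2$. We denote by $I^tC_j(X)$ the space of chains $\xi\in C_j(X)$ such that $|\xi|$ is $j$-allowable and $|\partial\xi|$ is $(j-1)$-allowable. The cohomology $I^tH^\bullet(X)$ of the dual complex $I^tC^\bullet(X)$ is the {\bf intersection cohomology in the maximal perversity}.
\end{dfn}

\begin{thm}[Valette]\label{thm_main}
Let $X$ be a compact subanalytic pseudomanifold. For every $j$, integration of forms on chains induces an isomorphism
$$H^j_\infty(\xr)\simeq I^tH^j(X).$$
\end{thm}

The retraction is constructed in section \ref{sect_retr}. Section \ref{sect_chains} contains two lemmas on chains, and the theorem is proved in section \ref{sect_comp}.

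\medskip

{\bf Notations and conventions.} We write $f\lesssim g$ if $f\le cg$ for some constant $c$, and $f\sim g$ if $f\lesssim g\lesssim f$. The closure and the topological boundary of $A$ are $cl(A)$ and $bd(A)$, the Euclidean distance is $d(\cdot,\cdot)$, and $B(x,\ep)$ is the open ball. Lipschitz maps are understood with respect to the Euclidean distance.

Points of $\R^n$ are often written $(x,s)\in\R^{n-1}\times\R$, and $\pi(x,s):=x$ unless otherwise stated. For functions $f,g$ on $B\subset\R^{n-1}$ we set
$$(f,g):=\{(x,s)\in B\times\R: f(x)<s<g(x)\}.$$
A {\bf Lipschitz hypersurface} of $\R^n$ is the graph, \emph{in some orthonormal coordinates}, of a subanalytic Lipschitz function on $\R^{n-1}$. An $L$-Lipschitz function $f$ on $B$ extends to $\R^{n-1}$ by the formula $\inf_{b\in B}(f(b)+L|x-b|)$, which preserves subanalyticity. A set is {\bf quasi-convex} if any two of its points $a,b$ are joined in it by a path of length $\lesssim|a-b|$.

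\section{Lipschitz retractions}\label{sect_retr}

\emph{In this section all sets and maps are subanalytic. Maps are not assumed to be continuous.}

Our goal is Theorem \ref{thm_retr}. If $0\in cl(Y)$, the homothety $(x,t)\mapsto tx$ is Lipschitz but leaves $Y$. On the other hand, it is easy to find a discontinuous map into $Y$ whose distance to the homothety is $\lesssim t(1-t)$. We shall see that such a map can be made Lipschitz, provided it does not increase a certain finite family of functions.

\subsection{Weights.}

\begin{dfn}
A {\bf weight} on a set $Y$ is a bounded nonnegative function on $Y$. The letters $\F$ and $\G$ always denote \emph{finite} families of weights. Given two maps $y,z:M\to Y$, we write
$$z\preceq_\F y \quad\text{if}\quad w\circ z\lesssim w\circ y \ \text{ on $M$, for every } w\in\F.$$
\end{dfn}

A weight on a subset of $Y$ is regarded as a weight on $Y$ by extending it by zero. Note that if $\F$ contains the characteristic function of $Y\setminus A$ and $z\preceq_\F y$, then $y(m)\in A$ implies $z(m)\in A$.

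\begin{lem}\label{lem_lift}
Let $Y\subset\R^n\times\R^k$ be bounded and let $\pi$ be the projection onto $\R^n$. For every family $\F$ on $Y$ there is a family $\pi_*\F$ on $\pi(Y)$ with the following property. If $y:M\to Y$ and $u:M\to\pi(Y)$ satisfy $u\preceq_{\pi_*\F}\pi y$, then there is $z:M\to Y$ such that $\pi z=u$ and $z\preceq_\F y$.
\end{lem}

\begin{proof}
By induction we may assume $k=1$. Take a cell decomposition as in the preparation theorem (A2). We may treat each cell $C\subset Y$ separately, and thus assume that $y$ maps into $C$. Putting the characteristic function of $\pi(Y)\setminus\pi(C)$ in $\pi_*\F$ ensures that $u$ maps into $\pi(C)$.

If $C$ is the graph of $f$, we put the weights $w(x,f(x))$, $w\in\F$, in $\pi_*\F$ and set $z:=(u,f(u))$.

If $C=(f,g)$, write its points as $(x,s)$ with $s=(1-\nu)f(x)+\nu g(x)$ and $\nu\in(0,1)$. Let $z(m)$ be the point above $u(m)$ which has the same $\nu$ as $y(m)$. A weight $w\in\F$ which is not zero on $C$ is $\sim$ to a function $\varphi=a(x)|s-\theta(x)|^r$ with $\theta(x)\notin(f(x),g(x))$. Let $w_0(x)$ and $w_1(x)$ be the limits of $\varphi$ as $\nu$ tends to $0$ and to $1$. They are bounded because $w$ is, and we put them in $\pi_*\F$. If $r=0$ then $\varphi=w_0$. Otherwise $\varphi^{1/r}$ is affine in $\nu$, so that
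$$\varphi=\big((1-\nu)\,w_0^{1/r}+\nu\, w_1^{1/r}\big)^r$$
(where $w_0,w_1>0$ if $r<0$). In both cases, for fixed $\nu$, $\varphi$ is a nondecreasing function of $(w_0,w_1)$ which is homogeneous of degree one. Hence $w_i(u)\le c\,w_i(\pi y)$ for $i=0,1$ implies $\varphi(z)\le c\,\varphi(y)$.
\end{proof}

\subsection{Two preliminary lemmas.}
In the first lemma, each piece comes with its own coordinates.

\begin{lem}\label{lem_bands}
Let $Y\subset\R^n$ be bounded, $n\ge1$, and let $\F$ be a family on $Y$. There are disjoint quasi-convex open sets $C_1,\dots,C_k$ of $\R^n$, contained in $Y$, such that:
\begin{enumerate}[(i)]
\item $Y\setminus\bigcup C_i$ and the sets $bd(C_i)$ are covered by finitely many Lipschitz hypersurfaces.
\item On each $C_i$, each $w\in\F$ is either zero, or continuous and positive.
\item For each $i$ there are orthonormal coordinates and a constant $L$ such that, for all real numbers $(c_w)_{w\in\F}$, the set
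$$\{q\in C_i: w(q)<c_w \text{ for all } w\in\F\}$$
is of the form $(a,b)$, for some $L$-Lipschitz functions $a,b$ on $\pi(C_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
We argue by induction on $n$. Adding the characteristic function of $Y$ to $\F$, we may replace $Y$ by an open cube containing it. Fix $\delta>0$ such that for any $2n+\#\F$ unit vectors $v_i$ there is a unit vector $\lambda$ with $|\langle\lambda,v_i\rangle|\ge2\delta$ for all $i$. Any small $\delta$ will do, since each condition excludes a part of the sphere of small measure. Call a $C^1$ function $\varphi$ \emph{flat} if $\nabla\varphi$ does not vanish and $\nabla\varphi/|\nabla\varphi|$ stays within $\delta$ of a fixed unit vector.

As the sphere is covered by finitely many balls of radius $\delta$, there is a cell decomposition compatible with $Y$ such that each $w\in\F$ is constant or flat on each open cell $D\subset Y$. A flat weight cannot vanish, so (ii) holds on $D$. The cell $D$ is defined by inequalities
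$$f_i(x_1,\dots,x_{i-1})<x_i<g_i(x_1,\dots,x_{i-1}),\qquad i=1,\dots,n.$$
Refining the induced decompositions of $\R^{n-1},\R^{n-2},\dots$ in this order, we may assume that the $2n$ functions $x_i-f_i$ and $x_i-g_i$ are flat too. Their zero sets cover $bd(D)$, as one sees by looking at the first inequality that fails at a boundary point.

Fix $D$. By the choice of $\delta$, there are orthonormal coordinates in which these $2n$ functions and the nonconstant weights all satisfy
\begin{equation}\label{eq_cone}
|\partial_n\varphi|\ge\delta|\nabla\varphi|>0.
\end{equation}
In these coordinates, take a $C^1$ cell decomposition compatible with $D$ and the $2n$ zero sets. Above an open cell $B$ of $\R^{n-1}$, each connected component of $D\cap(B\times\R)$ is a band $C=(f,g)$. The graphs of $f$ and $g$ are cells contained in $bd(D)$. Each of them thus lies in one of the zero sets, and $|\nabla f|,|\nabla g|\le1/\delta$ by (\ref{eq_cone}).

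If $n>1$, we replace $B$ by the open pieces given by the induction hypothesis. So $B$ is quasi-convex and $bd(B)$ is covered by finitely many Lipschitz hypersurfaces. Then $f$ and $g$ are Lipschitz. The band $C$ is quasi-convex: lift a path of $B$ keeping $\nu=(s-f)/(g-f)$ constant, then move vertically. Its boundary lies in the union of $bd(B)\times\R$ and the graphs of $f$ and $g$. Let $C_1,\dots,C_k$ be all the bands obtained in this way. Their union is dense in $Y$, so the rest of $Y$ lies in their boundaries. This proves (i).

Since maxima and minima of $L$-Lipschitz functions are $L$-Lipschitz, it suffices to prove (iii) for a single nonconstant weight $w$ on $C=(f,g)$. Suppose for instance that $\partial_nw>0$. Then $\{w<c\}=(f,h)$ and $\{w>c\}=(h,g)$ for a function $h$ with $f\le h\le g$. As both sets are open, $h$ is continuous. Near a generic point, $h$ equals $f$ or $g$, or solves $w(x,h(x))=c$. Hence $|\nabla h|\le1/\delta$ generically. Being continuous and subanalytic, $h$ is locally $1/\delta$-Lipschitz. As $B$ is quasi-convex, $h$ is Lipschitz with a constant independent of $c$.
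\end{proof}

\begin{lem}\label{lem_intervals}
Consider an open subset of $M\times\R$ whose fibers $I(m)$, $m\in M$, are nonempty intervals satisfying $d(I(m),I(m'))\lesssim|m-m'|$. Let $\varphi_-$ and $\varphi_+$ be Lipschitz functions on $M$ such that $(\varphi_-(m),\varphi_+(m))$ meets $I(m)$ for all $m$. Then there is a Lipschitz function $s$ on $M$ such that $\varphi_-<s<\varphi_+$ and $s(m)\in I(m)$ for all $m$.
\end{lem}

\begin{proof}
Write $I(m)\cap(\varphi_-(m),\varphi_+(m))=(a(m),b(m))$. For some $L>0$ we have
\begin{equation}\label{eq_pair}
a(m')-b(m)\le L|m-m'|\qquad\text{for all } m,m'\in M.
\end{equation}
Indeed, if $a(m')=\varphi_-(m')$ this follows from $\varphi_-(m)<b(m)$. If $b(m)=\varphi_+(m)$ it follows from $a(m')<\varphi_+(m')$. Otherwise it follows from the assumption on $I$. The functions
$$a^*(m):=\sup_{m'}\big(a(m')-2L|m-m'|\big),\qquad b_*(m):=\inf_{m'}\big(b(m')+2L|m-m'|\big)$$
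are therefore finite and $2L$-Lipschitz.

Fix $m$ and $c\in(a(m),b(m))$. By openness, there is $\eta>0$ such that $a(m')<c$ whenever $|m-m'|<\eta$. Together with (\ref{eq_pair}), this gives $a^*(m)\le\max(c,b(m)-L\eta)<b(m)$. Thus $a\le a^*<b$, and likewise $a<b_*\le b$. We take $s:=(a^*+b_*)/2$.
\end{proof}

\subsection{A selection principle.}

\begin{dfn}
A {\bf problem} in $Y\subset\R^n$ is a triple $(y,\zeta,\rho)$ of Lipschitz maps
$$y:M\to Y,\qquad \zeta:M\to\R^n,\qquad \rho:M\to[0,\infty),$$
defined on a subset $M$ of some Euclidean space. An {\bf $\F$-solution} of this problem is a map $z:M\to Y$, possibly discontinuous, such that
$$z\preceq_\F y\qquad\text{and}\qquad|z-\zeta|\lesssim\rho.$$
\end{dfn}

One may think of $\zeta$ as a target and of $\rho$ as a tolerance.

\begin{thm}\label{thm_selection}
Let $Y\subset\R^n$ be bounded. For every family $\F$ on $Y$ there is a family $\G$ on $Y$ such that every problem in $Y$ which has a $\G$-solution has a Lipschitz $\F$-solution.
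\end{thm}

\begin{proof}
The case $n=0$ is trivial. Assume that the theorem holds in $\R^{n-1}$. Step 1 makes all the coordinates but one Lipschitz. Step 2 reduces the tolerance near a hypersurface, which will make the pieces of Lemma \ref{lem_bands} independent of each other. Step 3 deals with one piece. These three statements are proved for all bounded $Y\subset\R^n$ and all $\F$.

\medskip

\noindent{\bf Step 1.} \emph{Fix orthonormal coordinates. There is $\G\supset\F$ such that, whenever $(y,\zeta,\rho)$ has a $\G$-solution $z$, there is a map $p=(u,p_n):M\to Y$ with}
\begin{equation}\label{eq_p}
p\preceq_\F y,\qquad u \text{ \emph{Lipschitz}},\qquad |u-\pi\zeta|\lesssim\rho.
\end{equation}

The induction hypothesis, applied to $\pi(Y)$ and $\pi_*\F$, provides a family $\G'$. Let $\G:=\F\cup\{w\circ\pi:w\in\G'\}$. Then $\pi z$ is a $\G'$-solution of $(\pi y,\pi\zeta,\rho)$. This problem thus has a Lipschitz $\pi_*\F$-solution $u$, which we lift by Lemma \ref{lem_lift}.

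\medskip

\noindent{\bf Step 2.} \emph{Let $H$ be a Lipschitz hypersurface. There is $\G$ such that, whenever $(y,\zeta,\rho)$ has a $\G$-solution $z$, there is a problem $(y,\zeta_1,\rho_1)$ which has an $\F$-solution and satisfies}
$$\rho_1=\min(\rho,d(y,H)),\qquad|\zeta_1-\zeta|\lesssim\rho.$$

Choose coordinates in which $H$ is the graph of a Lipschitz function $h$. The weight $e:=d(\cdot,H)$ satisfies $e(x,s)\sim|s-h(x)|$. Apply Step 1 to $\F\cup\{e\}$, and consider the Lipschitz map $\zeta_0:=(u,h(u))$. On $M_0:=\{e(y)\le\rho\}$ we have
$$|\zeta_0-z|\lesssim|u-\pi z|+e(z)\lesssim\rho+e(y)\lesssim\rho,$$
so that $|\zeta_0-\zeta|\le\kappa\rho$ on $M_0$ for some constant $\kappa$. Define $\zeta_1$ on $M$, coordinate by coordinate, as
$$\zeta_1:=\max\big(\zeta-\kappa\rho,\,\min(\zeta_0,\zeta+\kappa\rho)\big).$$
This map is Lipschitz, satisfies $|\zeta_1-\zeta|\lesssim\rho$, and coincides with $\zeta_0$ on $M_0$. On $M_0$ we have $|p-\zeta_1|\lesssim e(p)\lesssim e(y)=\rho_1$. Outside $M_0$ we have $|z-\zeta_1|\lesssim\rho=\rho_1$. The map equal to $p$ on $M_0$ and to $z$ elsewhere is the required solution.

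\medskip

\noindent{\bf Step 3.} \emph{Let $C$ be one of the sets that Lemma \ref{lem_bands} provides for $Y$ and $\F$. There is a family $\G_C$ on $C$ such that every problem in $C$ with $\rho>0$ which has a $\G_C$-solution $z$ has a Lipschitz $\F$-solution.}

We use the coordinates given by (iii), and we discard the weights that vanish on $C$. On $C\times C$, consider the weights $(q,q')\mapsto|q-q'|$ and $(q,q')\mapsto w(q')$, $w\in\F$. Lemma \ref{lem_lift}, applied to the projection onto the first factor, turns them into a family $\F'$ on $C$. Let $\G_C$ and $p=(u,p_n)$ be given by Step 1 for $C$ and $\F\cup\F'$.

Since $p\preceq_{\F'}y$, we may apply Lemma \ref{lem_lift} on $M\times M$ to the maps $(m',m)\mapsto(y(m'),y(m))$ and $(m',m)\mapsto p(m')$. We get a map $q:M\times M\to C$ such that
\begin{equation}\label{eq_q}
w(q(m',m))\lesssim w(y(m))\quad(w\in\F),\qquad|q(m',m)-p(m')|\lesssim|m-m'|.
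\end{equation}
For a sufficiently large constant $\Lambda$, the set
$$S(m):=\{v\in C: w(v)<\Lambda\, w(y(m))\text{ for all }w\in\F\}$$
thus contains $z(m)$, $p(m)$ and all the points $q(m',m)$. Let
$$I(m):=\{s\in\R:(u(m),s)\in S(m)\}.$$
By (ii) and the continuity of $u$ and $y$, these are the fibers of an open subset of $M\times\R$. By (iii), $S(m)$ is the region between two $L$-Lipschitz graphs. Hence $I(m)$ is an interval. It is nonempty since it contains $p_n(m)$, and therefore
\begin{equation}\label{eq_fiber}
d(s,I(m))\le L|x-u(m)|\qquad\text{for all }(x,s)\in S(m).
\end{equation}

We apply (\ref{eq_fiber}) twice. Applied to the point $q(m',m)$, it gives $d(p_n(m'),I(m))\lesssim|m-m'|$, by (\ref{eq_q}) and because $u$ is Lipschitz. Consequently
$$d(I(m'),I(m))\lesssim|m-m'|.$$
Applied to the point $z(m)$, it gives $d(\zeta_n(m),I(m))<\kappa\rho(m)$ for some constant $\kappa$, by (\ref{eq_p}) and because $\rho>0$. Here $\zeta_n$ is the last coordinate of $\zeta$. Lemma \ref{lem_intervals}, with $\varphi_\pm:=\zeta_n\pm\kappa\rho$, now provides a Lipschitz function $s$, and $(u,s)$ is a Lipschitz $\F$-solution.

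\medskip

\noindent{\bf Conclusion.} Let $C_1,\dots,C_k$ be given by Lemma \ref{lem_bands}, and let $W$ be the union of the hypersurfaces in (i). Let $\G_0$ consist of $\F$, the families $\G_{C_i}$, and the characteristic functions of the sets $Y\setminus C_i$. Starting from $\G_0$ and using Step 2 once for each hypersurface, we get a family $\G$ with the following property. If $(y,\zeta,\rho)$ has a $\G$-solution, then some problem $(y,\zeta',\rho')$ with
$$\rho'\le\min(\rho,d(y,W)),\qquad|\zeta'-\zeta|\lesssim\rho$$
has a $\G_0$-solution $z$. Every $\F$-solution of this new problem is an $\F$-solution of the original one.

The set $M$ is the disjoint union of $\{\rho'=0\}$ and of the sets $M_i:=\{\rho'>0\}\cap y^{-1}(C_i)$. On $\{\rho'=0\}$ we put $\bar z:=z$, which is equal to $\zeta'$ there. On $M_i$ the map $z$ takes values in $C_i$, and we let $\bar z$ be the Lipschitz solution given by Step 3. Then $\bar z$ is an $\F$-solution of $(y,\zeta',\rho')$ which is Lipschitz on each part.

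Finally, let $m\in M_i$ and $m'\notin M_i$. Either $\rho'(m')=0$, or $y(m')\notin C_i$. In the latter case the segment from $y(m)$ to $y(m')$ meets $bd(C_i)\subset W$, so that $\rho'(m)\le|y(m)-y(m')|$. As $\rho'$ and $y$ are Lipschitz, $\rho'(m)+\rho'(m')\lesssim|m-m'|$ in both cases. Hence
$$|\bar z(m)-\bar z(m')|\lesssim|\zeta'(m)-\zeta'(m')|+\rho'(m)+\rho'(m')\lesssim|m-m'|,$$
and $\bar z$ is Lipschitz on $M$.
\end{proof}

\subsection{Lipschitz retractions of germs.}

\begin{thm}\label{thm_retr}
Let $Y\subset\R^n$ be bounded and let $x_0\in cl(Y)$. There are $\ep>0$ and a Lipschitz map
$$r:\big(cl(Y)\cap B(x_0,\ep)\big)\times[0,1]\to cl(Y),\qquad(x,t)\mapsto r_t(x),$$
such that $r_0(x)=x_0$, $r_1(x)=x$, $|r_t(x)-x_0|\lesssim|x-x_0|$, and $r_t(x)\in Y$ whenever $x\in Y$ and $t>0$.
\end{thm}

\begin{proof}
Assume $x_0=0$. Let $\G$ be given by Theorem \ref{thm_selection} for the single weight $x\mapsto|x|$. Call $x\in Y$ \emph{good} if for every $t>0$ there is $x'\in Y$ such that
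\begin{equation}\label{eq_good}
|x'|\le t\qquad\text{and}\qquad w(x')\le2w(x)\ \text{ for all }w\in\G.
\end{equation}
We claim that for some $\ep>0$ all the points of $Y\cap B(0,\ep)$ are good. Otherwise, curve selection gives an arc $\gamma(s)$, $s>0$, of points of $Y$ which are not good, tending to $0$ with $s$. Each $w\circ\gamma$ is bounded, and monotonic for $s$ small. So either it is nondecreasing there, or it has a finite positive limit at $0$. For $s_0$ small, we thus have $w(\gamma(s))\le2w(\gamma(s_0))$ for all $s\le s_0$ and all $w\in\G$. Then $\gamma(s_0)$ is good, a contradiction.

On $M:=(Y\cap B(0,\ep))\times(0,1]$, consider the problem
$$y(x,t):=x,\qquad\zeta(x,t):=tx,\qquad\rho(x,t):=t(1-t).$$
Set $z(x,t):=x$ for $t\ge1/2$. For $t<1/2$, use subanalytic choice to pick a point $z(x,t)=x'$ satisfying (\ref{eq_good}). This is a $\G$-solution. Theorem \ref{thm_selection} therefore yields a Lipschitz map $r:M\to Y$ with
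$$|r_t(x)|\lesssim|x|\qquad\text{and}\qquad|r_t(x)-tx|\lesssim t(1-t).$$
Its extension by continuity has the required properties.
\end{proof}

\begin{rem}
The Lipschitz conic structure of \cite{v3} is more precise, since there $r_t$ is bi-Lipschitz for $t>0$. Our maps $r_t$ need not be injective. This plays no role in what follows.
\end{rem}

\section{Allowable chains}\label{sect_chains}

From now on, $X\subset\R^n$ is a compact subanalytic pseudomanifold. Given $x_0\in X$, we denote by $r$ the subanalytic map provided by Theorem \ref{thm_retr} for $Y=\xr$, whose closure is $X$. Every neighborhood $U$ of $x_0$ in $X$ contains a neighborhood $V=X\cap B(x_0,\ep')$ such that $r(V\times[0,1])\subset U$.

For any open subset $U$ of $X$, let $I^tC_\bullet(U)\subset I^tC_\bullet(X)$ be the subcomplex of chains supported in $U$, and let $I^tC^\bullet(U)$ be its dual.

\subsection{Cones and excision.}

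\begin{lem}\label{lem_cone}
For $U$ and $V$ as above and $j\ge1$, every cycle $\xi\in I^tC_j(V)$ is a boundary in $I^tC_\bullet(U)$.
\end{lem}

\begin{proof}
Regard the standard $(j+1)$-simplex as a cone with vertex $v$ over the standard $j$-simplex. For a simplex $\sigma$ in $V$, set $\hat\sigma((1-t)v+tb):=r_t(\sigma(b))$. Extending linearly, we get a subanalytic chain $\hat\xi$ in $U$ with $\partial\hat\xi=\xi$. As $r_t$ preserves $\xr$ for $t>0$,
$$|\hat\xi|\cap\xs\subset\{x_0\}\cup r\big((|\xi|\cap\xs)\times[0,1]\big).$$
This set has dimension at most $j-1$, so $\hat\xi\in I^tC_{j+1}(U)$.
\end{proof}

\begin{lem}\label{lem_exc}
For any open subsets $U_1,U_2$ of $X$, the inclusion of $I^tC_\bullet(U_1)+I^tC_\bullet(U_2)$ in $I^tC_\bullet(U_1\cup U_2)$ induces isomorphisms in homology.
\end{lem}

\begin{proof}
We show that the quotient complex is acyclic. Let $\xi\in I^tC_j(U_1\cup U_2)$ satisfy $\partial\xi=\eta_1+\eta_2$ with $\eta_i\in I^tC_{j-1}(U_i)$. The compact sets $|\xi|\setminus U_1$ and $|\xi|\setminus U_2$ are disjoint, so there is a polynomial $h$ which is negative on the first and greater than $1$ on the second. For generic $c\in(0,1)$, the set $|\xi|\cap\{h=c\}$ is $(j-1)$-allowable. Put
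$$A_1:=(|\xi|\cap\{h\ge c\})\cup|\eta_1|,\qquad A_2:=(|\xi|\cap\{h\le c\})\cup|\eta_2|.$$
Then $A_i\subset U_i$, the union $A_1\cup A_2$ is $j$-allowable, and $A_1\cap A_2$ is $(j-1)$-allowable.

By (A4), $\xi=\xi_1+\xi_2+\partial\tau$ with $\xi_i\in C_j(A_i)$ and $\tau\in C_{j+1}(A_1\cup A_2)$. The chain $\partial\xi_1-\eta_1=\eta_2-\partial\xi_2$ is supported in $A_1\cap A_2$. Hence $\xi_i\in I^tC_j(U_i)$, and $\tau\in I^tC_{j+1}(U_1\cup U_2)$.
\end{proof}

\section{Computation of the $L^\infty$ cohomology groups}\label{sect_comp}

\subsection{Weak primitives and the Poincar\'e Lemma.}
A locally integrable form $\alpha$ is a {\bf weak primitive} of $\omega$ if $d\alpha=\omega$ in the sense of distributions.

\begin{lem}\label{lem_smooth}
If a smooth form $\omega$ on a submanifold $N$ of $\R^n$ has a bounded weak primitive $\alpha_0$, then it has a bounded smooth primitive.
\end{lem}

\begin{proof}
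Cover $N$ by compact sets $K_1,K_2,\dots$ for which there are smooth functions $\phi_i$, equal to $1$ near $K_i$, whose supports are compact, contained in charts, and locally finite. Suppose that $\alpha_{i-1}$ is a bounded weak primitive of $\omega$ which is smooth near $K_1\cup\dots\cup K_{i-1}$.

For a small vector $v$, the formula $s_v(x):=x+\phi_i(x)v$ in the $i$-th chart defines a diffeomorphism of $N$. The homotopy $(s_{tv})_{t\in[0,1]}$ gives $\omega-s_v^*\omega=d\gamma_v$, where $\gamma_v$ is smooth in $(x,v)$, is supported in the support of $\phi_i$, and satisfies $|\gamma_v|\lesssim|v|$. For a smooth probability density $\chi$ supported near $0$, set
$$\alpha_i:=\int(s_v^*\alpha_{i-1}+\gamma_v)\,\chi(v)\,dv.$$
This is a weak primitive of $\omega$, equal to $\alpha_{i-1}$ outside the support of $\phi_i$. It is smooth near $K_i$, where the first term is a convolution. If the support of $\chi$ is small enough, $\alpha_i$ is still smooth near $K_1\cup\dots\cup K_{i-1}$, and $\sup|\alpha_i|\le\sup|\alpha_{i-1}|+2^{-i}$. The sequence $(\alpha_i)$ is locally stationary, and its limit is the desired form.
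\end{proof}

\begin{thm}[Poincar\'e Lemma]\label{thm_poincare}
Every open neighborhood $U$ of $x_0$ in $X$ contains an open neighborhood $V$ such that every closed form $\omega\in\Omega^j_\infty(U\cap\xr)$, $j\ge1$, has a primitive in $\Omega^{j-1}_\infty(V\cap\xr)$.
\end{thm}

\begin{proof}
Take $V$ as in section \ref{sect_chains} and let $N:=V\cap\xr$. Almost everywhere on $N\times(0,1]$ we can write $r^*\omega=r_t^*\omega+dt\wedge\beta_t$, where $\beta_t$ does not involve $dt$. Both terms are bounded since $r$ is Lipschitz. For $0<\tau<1$ we have, in the sense of distributions,
\begin{equation}\label{eq_homotopy}
\omega-r_\tau^*\omega=d\int_\tau^1\beta_t\,dt.
\end{equation}
This is the usual homotopy formula for the Lipschitz map $r:N\times[\tau,1]\to U\cap\xr$. (It is local on $N$. To check it, extend $\omega$ to a closed form on a tubular neighborhood, mollify $r$ with respect to $x$ in a chart, and use dominated convergence.)

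For generic $x\in N$, the map $t\mapsto d_xr_t$ is defined for small $t>0$, bounded and subanalytic. It thus has a limit as $t\to0$. By dominated convergence, this is also the limit of $d_xr_t$ as a distribution in $x$. The latter is zero, because $r_t$ tends uniformly to a constant. Hence $r_\tau^*\omega$ tends to zero almost everywhere, while remaining bounded. Letting $\tau\to0$ in (\ref{eq_homotopy}), we see that $\int_0^1\beta_t\,dt$ is a bounded weak primitive of $\omega$. Lemma \ref{lem_smooth} completes the proof.
\end{proof}

\subsection{Integration on allowable chains.}
For $U$ open in $X$, let $\Omega^\bullet(U)$ be the complex of smooth forms $\omega$ on $U\cap\xr$ such that $\omega$ and $d\omega$ are bounded near each point of $U$. As $X$ is compact, $\Omega^\bullet(X)=\Omega^\bullet_\infty(\xr)$.

For a subanalytic $j$-simplex $\sigma$ in $U$ and $\omega\in\Omega^j(U)$, let $\int_\sigma\omega$ be the integral of $\sigma^*\omega$ over $\sigma^{-1}(\xr)$. Outside a subset of $|\sigma|$ of dimension less than $j$, the fibers of $\sigma$ have bounded cardinality. The area formula thus gives
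\begin{equation}\label{eq_area}
\int_{\sigma^{-1}(\xr)}|\sigma^*\omega|\le c_\sigma\int_{|\sigma|\cap\xr}|\omega|\,d\Hm^j,
\end{equation}
where $\Hm^j$ is the Hausdorff measure. The right-hand side is finite by (A3).

\begin{lem}\label{lem_stokes}
If $\xi\in I^tC_j(U)$ and $\omega\in\Omega^{j-1}(U)$, then $\int_\xi d\omega=\int_{\partial\xi}\omega$.
\end{lem}

\begin{proof}
Let $Z:=|\xi|\cap\xs$ and let $Z_\ep$ be its $\ep$-neighborhood in $\R^n$. Choose smooth functions $\chi_\ep:\R^n\to[0,1]$, equal to $0$ near $Z$ and to $1$ outside $Z_\ep$, with $|d\chi_\ep|\lesssim1/\ep$. The form $\chi_\ep\omega$ extends smoothly to a neighborhood of $|\xi|$ in $\R^n$. By (A5),
$$\int_\xi\chi_\ep\,d\omega+\int_\xi d\chi_\ep\wedge\omega=\int_{\partial\xi}\chi_\ep\,\omega.$$
As $\dim Z\le j-2$, (A3) gives $\Hm^j(|\xi|\cap Z_\ep)\lesssim\ep^{2-j}\ep^j=\ep^2$. By (\ref{eq_area}), the second integral is $O(\ep)$. We conclude by dominated convergence.
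\end{proof}

Integration therefore defines cochain maps $\psi_U:\Omega^\bullet(U)\to I^tC^\bullet(U)$, which commute with restrictions.

\subsection{Proof of the de Rham theorem.}
It remains to pass from local to global, which is a standard argument.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $h^\bullet(U)$ be the cohomology of the mapping cone of $\psi_U$. For $K\subset X$ compact, let $h^\bullet(K)$ be the direct limit of the $h^\bullet(U)$ over the open neighborhoods $U$ of $K$. We have to show that $h^\bullet(X)=0$.

We first check that $h^\bullet(\{x_0\})=0$ for all $x_0\in X$. In positive degrees, the cohomology of both complexes vanishes in the limit, by Theorem \ref{thm_poincare} and Lemma \ref{lem_cone}. In degree $0$, $\psi_U$ identifies both cohomology groups with the space of locally constant functions on $U\cap\xr$. Indeed, allowable chains of dimension $0$ and $1$ are just chains in $\xr$. Moreover, a locally constant function on $U\cap\xr$ is bounded near each point of $U$, since a ball meets $\xr$ in finitely many connected components.

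Next, let $U_1$ and $U_2$ be open in $X$. A smooth partition of unity on an open subset of $\R^n$ shows that
$$0\to\Omega^\bullet(U_1\cup U_2)\to\Omega^\bullet(U_1)\oplus\Omega^\bullet(U_2)\to\Omega^\bullet(U_1\cap U_2)\to0$$
is exact. Integration maps this sequence to the dual of the exact sequence
$$0\to I^tC_\bullet(U_1\cap U_2)\to I^tC_\bullet(U_1)\oplus I^tC_\bullet(U_2)\to I^tC_\bullet(U_1)+I^tC_\bullet(U_2)\to0.$$
By Lemma \ref{lem_exc}, $h^\bullet$ thus has a natural Mayer--Vietoris sequence. Let $U_i$ run over the neighborhoods of a compact set $K_i$. The sets $U_1\cup U_2$ and $U_1\cap U_2$ are cofinal among the neighborhoods of $K_1\cup K_2$ and $K_1\cap K_2$, so we get exact sequences
\begin{equation}\label{eq_mv}
h^{j-1}(K_1\cap K_2)\to h^j(K_1\cup K_2)\to h^j(K_1)\oplus h^j(K_2).
\end{equation}

We now show by induction on $j$ that $h^j(K)=0$ for every compact set $K\subset X$. This is clear for $j\le-2$. If it holds for $j-1$, then by (\ref{eq_mv}) a class of degree $j$ which vanishes on two compact sets vanishes on their union. A class in $h^j(K)$ vanishes at each point of $K$, hence on a compact neighborhood of this point in $K$. Finitely many such neighborhoods cover $K$, so the class is zero.
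\end{proof}

\section{Appendix: globally subanalytic sets}

A subset of $\R^n$ is {\bf globally subanalytic} if it is subanalytic in the projective space $\mathbb{P}^n$, and a map is globally subanalytic if its graph is. Below, all sets and maps are of this kind, except the differential forms.

\medskip

\noindent{\bf (A1) Basic properties} \cite{bm,d,dm}. These sets form an o-minimal structure, so that sets and maps defined from them by first-order formulas are again globally subanalytic. We use freely $C^1$ cell decompositions, the elementary properties of dimension, piecewise monotonicity of functions of one variable, curve selection, subanalytic choice, the finiteness of the number of connected components, and the uniform bound on finite fibers. The set $\xr$ is globally subanalytic and dense in $X$.

\medskip

\noindent{\bf (A2) Preparation theorem} \cite{p,lr}. Given finitely many nonnegative functions on $Y\subset\R^n\times\R$, there is a cell decomposition compatible with $Y$ with the following property. On each band $C\subset Y$, each of the functions is either zero or $\sim a(x)|s-\theta(x)|^r$, where $r\in\Q$, $a$ is positive, and the graph of $\theta$ does not meet $C$. No bound on the derivatives of $a$, of $\theta$, or of the functions defining the cells is asserted.

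\medskip

\noindent{\bf (A3) Volume bounds} \cite[Chapter 5]{yc}. Let $A$ be bounded, of dimension at most $k$. For $0<\ep\le1$, the set $A$ is covered by $O(\ep^{-k})$ balls of radius $\ep$, and $\Hm^k(A\cap B(x,\ep))\lesssim\ep^k$ uniformly in $x$.

\medskip

\noindent{\bf (A4) Homology} \cite{ew}. The complex $C_\bullet(A)$ computes the ordinary singular homology of $A$, naturally in $A$. Two compact sets $A_1,A_2$ can be triangulated simultaneously \cite{d}. It follows that the inclusion $C_\bullet(A_1)+C_\bullet(A_2)\subset C_\bullet(A_1\cup A_2)$ induces isomorphisms in homology.

\medskip

\noindent{\bf (A5) Stokes' formula} \cite{h}. If $\sigma$ is a continuous subanalytic $j$-simplex in $\R^n$ and $\omega$ is a smooth $(j-1)$-form on a neighborhood of $|\sigma|$ in $\R^n$, then $\int_\sigma d\omega=\int_{\partial\sigma}\omega$.

\end{document}
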